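\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{charter}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\crit}{\left(\frac{b}{c}\right)^{*}}

\title{A short proof of the conditions for sustaining \\ public judgment by taxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

{\small Reputations can support cooperation among strangers, so long as people agree about them.
An institution can supply that agreement, but it must be paid for, and both taxpayers and officials can cheat.
When does such an arrangement hold together?
Kessinger and Plotkin answered this question by finding the largest tax a population will accept and the exact conditions under which taxpayers resist evaders and bribers.
Here we give a simpler, self-contained proof of their result, for institutions of every size and strictness.
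It rests on two observations.
A verdict under Stern Judging is a product of three signs, so one inequality replaces the nonlinear equations for private reputations.
And a bribe paid by a mutant acts like a tax rebate for the residents, so one identity gives every invasion threshold.}

\section*{Introduction}

People often help strangers who will never be able to return the favor.
Indirect reciprocity explains this by the value of a good name: a helpful act improves the donor's standing, and others then help the donor.
The social norm known as Stern Judging, which approves of helping the good and of refusing the bad, makes this mechanism very effective when reputations are shared \citep{ohtsuki2006,pacheco2006}.
It fails when each observer keeps a private and error-prone record \citep{uchida2013}.

One remedy is an institution that judges everyone and announces its verdicts \citep{radzvilavicius2021}.
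\citet{kessinger2024} studied how a tax can pay for such an institution.\footnote{A journal version has since appeared \citep{kessinger2025}. Our statements and comparisons refer to the arXiv version.}
Their main result identifies the largest tax that individuals will accept.
For any fraction of that tax, it gives the benefit-to-cost ratio needed to repel defectors who evade it, defectors who always bribe the institution, and defectors who bribe only when caught.

Their derivation has two stages.
To value the institution, they list the possible opinions of a donor and an observer in its absence, which gives a coupled quadratic system for private reputations.
They state that its only admissible solution assigns every strategy the reputation $1/2$.
They then take the mutants in turn and solve a payoff inequality for each.

Here we shorten both stages.
We never form the quadratic system, because each round of judgment visibly pulls all private reputations toward $1/2$.
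We also solve just one payoff inequality, because bribery is evasion with a different tax rate and reputation.
The model and the formulas belong to Kessinger and Plotkin, whose derivation is itself elementary.
Our contribution is a more economical proof, which includes the uniqueness step and relies on no outside result.

The ingredients have precedents.
Writing Stern Judging as a product of signs is familiar from work on social balance \citep{oishi2013,traag2013}.
Contraction arguments have been applied to reputations in other models \citep{preprint2026}, and the idea that a forfeitable salary sets the price of an official goes back to \citet{becker1974}.
The value $1/2$ is also known.
\citet{uchida2013} obtained it for a population of discriminators by solving a quadratic equation and discarding a root, and \citet{okada2018} found it for mixtures of strategies.
\citet{morsky2024} proved its stability using a $6\times6$ Jacobian and the Routh--Hurwitz criterion.
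(The first and last of these studies also track correlations between opinions, which the present model omits.)
Closest in spirit is a short argument of \citet{murase2024}, showing that independent opinions prevent any cooperative norm from being evolutionarily stable.
That argument leaves room for cooperative mixtures of strategies, so it does not determine the payoff against which the tax is measured.

\section*{Model}

We use the mean-field model of \citet{kessinger2024}.
All pairs in a large population of size $N$ play the donation game, in which a donor may pay $c>0$ to give the recipient $b>c$.
Payoffs are averaged over partners.
A \emph{discriminator} gives exactly when it regards the recipient as good, and a \emph{defector} never gives.
Reputations equilibrate before strategies change, and strategy frequencies follow the replicator equation.
Residents \emph{resist} a rare mutant if they earn strictly more than it does.
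A rare mutant has no effect on the residents' reputations, their payoffs, or the total tax revenue.

An observer judges a donor from one interaction with a randomly chosen recipient.
Under Stern Judging, the verdict is good if the donor helped someone the observer considers good or refused someone the observer considers bad, and it is bad otherwise.
Each verdict is independently reversed with probability $u$, where $0<u<1/2$.
We write $\theta=1-2u$.

Under \emph{private assessment}, everyone acts on their own verdicts.
Given that a recipient follows strategy $s$, the opinions that different people hold of that recipient are taken to be independent, each being good with probability $G_s$.
Under \emph{institutional assessment}, $Q$ members judge each donor independently, using the public reputations of the recipients.
The donor is announced as good if at least $q$ members approve, where $1\le q\le Q$.
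If each approves with probability $g$, this happens with probability
\[
    H(g)=\sum_{k=q}^{Q}\binom{Q}{k}g^k(1-g)^{Q-k}.
\]

The largest acceptable tax, $\T$, is the payoff of a population of discriminators with an institution, minus the payoff at the stable state under private assessment.
Residents are discriminators who pay $r\T$ per round, with $0\le r\le1$, so each member of the institution receives the salary $S=Nr\T/Q$.
A person who does not pay is detected with probability $\delta$ in each round, and is then announced as bad.
Alternatively, a person can secure a good reputation for the round by bribing all $Q$ members.
A member who accepts keeps the bribe but loses the salary with probability $\beta$.
The bribe is set at the amount for which the member breaks even.

\section*{Results}

We first state the reputations and the largest acceptable tax, and then the thresholds for evasion and for bribery.
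Equations~\ref{eq:reps}--\ref{eq:audit} together make up the main result of \citet{kessinger2024}.
All of them are proved in Methods.

\subsection*{Largest acceptable tax}

Let $G$ and $A$ be the probabilities that the institution judges a resident discriminator and a rare defector, respectively, to be good on the basis of their conduct.
(These are $G_{\text{DISC}}$ and $G_{\text{ALLD}}$ in the original notation.)
They are given by
\begin{equation}
    G=H(1-u), \qquad A=H(1-u-\theta G).
    \label{eq:reps}
\end{equation}
Under private assessment, by contrast, $G_s=1/2$ for every strategy in every mixture.
Defectors then take over whenever they are present, and the payoff falls to zero.
The largest acceptable tax is therefore
\begin{equation}
    \T=(b-c)G.
    \label{eq:tax}
\end{equation}

\subsection*{Resistance to tax evasion}

Residents resist each of the defectors below if and only if $b/c$ exceeds a critical ratio $(b/c)^*$.
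In each formula, \emph{the critical ratio is understood to be infinite when the denominator is zero or negative}.

For a defector who evades the tax and never bribes,
\begin{equation}
    \crit=1+\frac{(1-\delta)A}{(1-r)G-(1-\delta)A}.
    \label{eq:evader}
\end{equation}
The classical condition for an institution that costs nothing is the case $r=\delta=0$.
A mutant who evades the tax but still discriminates is resisted whenever $\delta>r$.

For example, a single judge ($Q=1$) gives $G=1-u$ and $A=2u(1-u)$.
The ratio in Eq.~\ref{eq:evader} is then finite exactly when $1-r>2u(1-\delta)$.

\subsection*{Resistance to bribery}

For an evading defector who bribes in every round (an \emph{unconditional} briber),
\begin{equation}
    \crit=1+\frac{1}{[1+r(N\beta-1)]G-1}.
    \label{eq:uncond}
\end{equation}
For one who bribes only when its evasion is detected (a \emph{conditional} briber),
\begin{equation}
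    \crit=1+\frac{(1-\delta)A+\delta}{[1+r(\delta N\beta-1)]G-(1-\delta)A-\delta}.
    \label{eq:cond}
\end{equation}
When $r>0$, and in the second case also $\delta>0$, these two ratios are finite exactly when
\begin{equation}
    N\beta>1+\frac1r\left(\frac1G-1\right)
    \qquad\text{and}\qquad
    N\beta>\frac1\delta+\frac{1-A}{rG}-\frac{G-A}{\delta rG},
    \label{eq:audit}
\end{equation}
respectively.

One quantity explains how all three thresholds depend on the tax.
Against a mutant who bribes with probability $x$, residents fare as though bribes were free and their own tax rate were
\[
    \rho=r(1-xN\beta).
\]
The three defectors have $x=0$, $1$ and $\delta$.
Raising the tax improves the residents' relative position precisely when it lowers $\rho$.
This never happens against simple evaders.
It happens against unconditional bribers when $N\beta>1$, and against conditional bribers when $\delta N\beta>1$.

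\section*{Discussion}

The proof shows where the value of the institution comes from.
A verdict on a discriminator multiplies two opinions of the same recipient.
When those opinions are shared, their product is $1$, and only the judge's own error remains.
When they are independent, their means multiply, and errors wear away any bias toward good or bad.
This second argument does not ask how the donor uses its opinion, which is why it needs no list of strategies and no equation to solve.

The payoff comparison uses the social norm only through $G$, $A$ and Eq.~\ref{eq:tax}.
Equations~\ref{eq:evader}--\ref{eq:audit} therefore hold under any other norm with $G>0$, provided the tax is written as $r(b-c)G$.
Changes to the bribery rules are just as easy to accommodate.
If a briber pays only the $q$ members needed to carry the vote, for instance, $N\beta$ becomes $qN\beta/Q$ throughout.

Our conclusions have the same scope as the original ones.
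The independence of private opinions is an assumption of the model, and we have not derived it from a finite population.
The thresholds concern rare mutants, so they do not describe what happens once evasion is common enough to erode the institution's revenue.
We have also left aside the separate extension to group-structured populations in \citet{kessinger2024}, on which the main result does not depend.

\section*{Methods}

\subsection*{Verdicts as products of signs}

Encode ``good'' and ``help'' as $+1$, and ``bad'' and ``refuse'' as $-1$.
Let $a$ be the donor's action and $o$ the observer's opinion of the recipient.
The verdict under Stern Judging is
\begin{equation}
    v=\varepsilon\,a\,o,
    \label{eq:sign}
\end{equation}
where the independent sign $\varepsilon$ equals $-1$ with probability $u$, and so has mean $\theta$.

With an institution, a discriminator has $a=o$.
Hence $v=\varepsilon$, and each member approves with probability $1-u$.
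A rare defector has $a=-1$ and meets recipients with $\E o=2G-1$, so each member approves with probability $[1-\theta(2G-1)]/2=1-u-\theta G$.
Applying $H$ gives Eq.~\ref{eq:reps}.

Under private assessment, let $m=\max_s|2G_s-1|$.
Given the strategies of the donor and the recipient, the three signs in Eq.~\ref{eq:sign} are independent, because $a$ depends only on the donor's own opinion.
The conditional means therefore satisfy
\begin{equation}
    |\E v|=\theta\,|\E a|\,|\E o|\le\theta m.
    \label{eq:shrink}
\end{equation}
Averaging over recipients preserves this bound, so a round of judgment replaces $m$ by at most $\theta m$.
Since $\theta<1$, the unique equilibrium is $G_s=1/2$ for all $s$, and reputations converge to it from any initial values.
Everyone then receives the same benefits, while discriminators pay $c/2$ and defectors pay nothing.
The frequency $f$ of discriminators obeys $\dot f=-(c/2)f(1-f)$, so the only stable state is $f=0$, where the payoff is zero.
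(Unconditional cooperators, if admitted, are also covered by Eq.~\ref{eq:shrink}; they pay $c$ and likewise die out.)
With an institution, discriminators earn $(b-c)G$ before tax.
This proves Eq.~\ref{eq:tax}.

\subsection*{Bribes as tax rebates}

A member who accepts a bribe loses $\beta S$ in expected salary, so buying all $Q$ members costs $Q\beta S=N\beta r\T$.
Consider a rare defector who pays no tax, bribes with probability $x$, and is announced as good with overall probability $p$.
It earns $bp-xN\beta r\T$, and a resident earns $(1-r)\T$.
Adding $xN\beta r\T$ to both payoffs turns them into $bp$ and $(1-\rho)\T$, with $\rho=r(1-xN\beta)$.
By Eq.~\ref{eq:tax}, the resident's advantage is thus
\begin{equation}
    (b-c)(1-\rho)G-bp=(b-c)D-cp,
    \qquad\text{where } D=(1-\rho)G-p.
    \label{eq:gap}
\end{equation}
Since $b>c>0$ and $p\ge0$, this is positive if and only if
\begin{equation}
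    D>0 \qquad\text{and}\qquad \frac bc>1+\frac pD.
    \label{eq:master}
\end{equation}

The simple evader has $x=0$ and $p=(1-\delta)A$, which gives Eq.~\ref{eq:evader}.
Either briber is good when it pays and is judged on its conduct otherwise, so $p=x+(1-x)A$.
Taking $x=1$ and $x=\delta$ gives Eqs.~\ref{eq:uncond} and~\ref{eq:cond}.
For the bribers, the condition $D>0$ reads
\[
    xrG\,N\beta>rG+x(1-A)-(G-A),
\]
and dividing by $xrG$ gives Eq.~\ref{eq:audit} at the same two values of $x$.

Finally, an evading discriminator acts as a resident does.
It saves $r(b-c)G$ in tax and loses $\delta bG$ in donations, so it is strictly worse off when $\delta>r$.
This completes the proof. \hfill$\square$

\end{document}
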